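\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\ch{\operatorname{ch}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Chromatic number of pseudorandom graphs]{On the chromatic number of pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a random graph on $n$ vertices in which each edge is present with probability $\frac12$, and any $4\log_2^2 n$ edges are independent. Then, with high probability, $\chi(\Gamma) = (1+o(1))\frac{n}{2\log_2 n}$. This closes a gap left by Alon and Nussboim, and the amount of independence is best possible up to a constant factor. We also show that a deterministic condition on codegrees gives the upper bound $(1+o(1))\frac{n}{\log_2 n}$, even for list colouring. For Paley graphs this halves the bound coming from work of Alon, Krivelevich and Sudakov.
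\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bollob\'as \cite{bollobas} proved that, for fixed $p$, the random graph $G(n,p)$ has chromatic number $(1+o(1))\frac{n}{2\log_b n}$ whp\footnote{That is, with probability $1-o(1)$ as $n \to \infty$. Logarithms without a subscript are natural.}, where $b := 1/(1-p)$. We ask here how much randomness this theorem needs. A random graph on the vertex set $[n]$ is said to be \emph{$K$-wise independent of density $p$} if each pair of vertices is an edge with probability $p$, and any $K$ or fewer of these events are mutually independent.

\begin{theorem}\label{kwise}
Suppose that $\min(p,1-p) = n^{-o(1)}$ and that $K \geq 4\log_b^2 n$. Let $\Gamma$ be any $K$-wise independent random graph of density $p$ on $[n]$. Then whp
\[ \chi(\Gamma) = (1+o(1))\frac{n}{2\log_b n}. \]
\end{theorem}

When $p = \frac12$, such a graph can be generated from $O(\log^3 n)$ random bits. In this case $\log^2 n$ is the correct order of magnitude for $K$, and with a smaller constant the conclusion fails badly.

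\begin{proposition}\label{sharp}
Let $K = \lfloor 10^{-4}\log^2 n\rfloor$. There is a $K$-wise independent random graph $\Gamma$ of density $\frac12$ on $[n]$ for which $\chi(\Gamma) \leq 3n^{9/10}$ whp.
\end{proposition}

Our second theorem concerns graphs with no randomness at all. For a prime power $q \equiv 1 \pmod 4$, the \emph{Paley graph} $P_q$ has vertex set $\F_q$, two vertices being adjacent when their difference is a nonzero square. We write $\ch$ for the choice number (list chromatic number).

\begin{theorem}\label{paley}
We have $\chi(P_q) \leq \ch(P_q) \leq (1+o(1))\frac{q}{\log_2 q}$.
\end{theorem}

This is the number of colours that the greedy algorithm uses on $G(q,\frac12)$. We do not claim that it is sharp. The only property of $P_q$ that we need is the following one. Given a graph $\Gamma$, put $\sigma(x,y) := 1$ if $x$ and $y$ are distinct and nonadjacent, and $\sigma(x,y) := -1$ otherwise.

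\begin{definition}\label{uniform-def}
A nonempty set $W$ of vertices is \emph{$(r,\theta)$-uniform} if
\[ \Big| \E_{v \in W} \prod_{y \in Y} \sigma(v,y) \Big| \leq \theta \]
for every $Y \subset W$ with $1 \leq |Y| \leq r$. The graph $\Gamma$ is $(r,\theta)$-uniform if its vertex set is.
\end{definition}

\begin{theorem}\label{general}
Let $\eps,\eta \in (0,1)$. There is $C = C(\eps,\eta)$ such that the following hold for every graph $\Gamma$ on $n \geq n_0(\eps,\eta)$ vertices.
\begin{enumerate}
\item[(i)] If $\Gamma$ is $(C,n^{-\eta})$-uniform then $\chi(\Gamma) \leq (1+\eps)\frac{n}{\log_2 n}$.
\item[(ii)] If $\Gamma$ is $(C\log\log n,n^{-\eta})$-uniform then $\ch(\Gamma) \leq (1+\eps)\frac{n}{\log_2 n}$.
\end{enumerate}
\end{theorem}

To deduce Theorem \ref{paley}, let $\psi$ be the quadratic character of $\F_q$. In $P_q$ we have $\sigma(v,y) = -\psi(v-y)$ for $v \neq y$, and Weil's bound \cite[Theorem 5.41]{ln} states that $|\sum_v \psi(\prod_{y \in Y}(v-y))| \leq (|Y|-1)\sqrt q$ for nonempty $Y$. Hence $P_q$ is $(\log q, q^{-1/3})$-uniform for large $q$. The same reasoning applies to the Paley sum graph, in which $x+y$ takes the place of $x-y$.

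\emph{Previous results.} The systematic study of $K$-wise independent graphs is due to Alon and Nussboim \cite{an}, who showed that many properties of $G(n,p)$ persist when $K$ is polylogarithmic. For the chromatic number they obtained the correct lower bound, but their upper bound \cite[Theorem 7]{an} is too large by a constant factor. As they point out, the classical proofs take union bounds over exponentially many events, and this is hopeless in a sample space of size $e^{O(\log^3 n)}$. The alternative proof of Bollob\'as's theorem by Matula and Ku\v{c}era \cite{mk} also makes use of full independence.

Alon, Krivelevich and Sudakov \cite{aks} proved that graphs with nearly the right degrees and codegrees have choice number $O(n/\log n)$. For $P_q$ their argument gives $(2+o(1))\frac{q}{\log_2 q}$. It builds independent sets greedily, and it stops after $\frac12\log_2 q$ steps because eigenvalues say nothing about sets with fewer than $\sqrt q$ elements. Ramsey theory takes one somewhat further: Kim, Yip and Yoo \cite{kyy}, who also record earlier work on the question, find independent sets of size about $0.63\log_2 q$. To prove Theorem \ref{general} we must keep control of the available vertices until only $n^{\eps}$ of them are left.

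Theorem \ref{kwise} rests on the nibble method of R\"odl \cite{rodl} and Pippenger (see \cite[Section 4.7]{as}). Versions for edges of growing size were given by Alon, Bollob\'as, Kim and Vu \cite{abkv} and by Ford, Green, Konyagin, Maynard and Tao \cite{fgkmt}, and we reweight surviving edges much as in the latter paper. Both require the normalised codegrees to be exponentially small in the edge size, with constants that exclude our application. We use all of the higher codegrees instead. For edges of fixed size, this idea appears in work of Vu \cite{vu} and of Gould and Kelly \cite{gk}.

\section{Some reductions}\label{sec-red}

In this section we reduce each of Theorems \ref{kwise} and \ref{general} to a single proposition. The first is proved in Section \ref{sec-nibble}, and the second in Sections \ref{sec-block} and \ref{sec-moment}. Proposition \ref{sharp} is proved in Appendix \ref{app}.

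Let $k = k(n)$ satisfy $2 \leq k \leq n^{o(1)}$. A \emph{weighting} on $V \subset [n]$ is an assignment of a real number $w_X \geq 0$ to each $k$-element set $X \subset V$. Write $w(v) := \sum_{X \ni v} w_X$, and for $\lambda \geq 1$ define
\begin{equation}\label{delta-def}
\Delta_\lambda(w) := \sum_{v \in V} (w(v)-1)^2 + \sum_{X,X' : |X \cap X'| \geq 2} w_X w_{X'} \lambda^{|X \cap X'|}.
\end{equation}
The second sum is over ordered pairs, including those with $X = X'$. We call $w$ (strictly speaking, a sequence of weightings indexed by $n$) \emph{$\lambda$-regular} if $\Delta_\lambda(w) = O(n^{1-c})$ for some fixed $c > 0$.

\begin{proposition}\label{cover}
Fix $\tau \in (0,1)$, and let $w$ be an $(e/\tau)$-regular weighting on $[n]$. Then there are at most $(1+\tau+o(1))n/k$ sets of positive weight which together cover all but at most $(\tau+o(1))n$ elements of $[n]$.
\end{proposition}

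\begin{proof}[Deduction of Theorem \ref{kwise}]
The hypothesis on $p$ implies that $\log_b n \to \infty$ and that $\log_b n = n^{o(1)}$. The lower bound is the usual first moment calculation, as in \cite{an}. If $h := \lceil 2\log_b n\rceil + 1$ then $\binom h2 \leq K$ for large $n$, so the expected number of independent sets of size $h$ is $\binom nh b^{-\binom h2} \leq 1/h! = o(1)$.

For the upper bound fix $\tau \in (0,1)$, and set $\lambda := e/\tau$ and $k := \lfloor (2-2\tau)\log_b n\rfloor$. Let $w_X := b^{\binom k2}/\binom{n-1}{k-1}$ if $X$ is independent in $\Gamma$, and $w_X := 0$ otherwise. Two $k$-sets contain at most $k(k-1) \leq K$ pairs between them. Therefore $\E w(v) = 1$, and if $|X \cap X'| = j$ then
\[ \E\, w_X w_{X'} = \binom{n-1}{k-1}^{-2} b^{\binom j2}. \]
Pairs with $j = 1$ are uncorrelated, so the first sum in \eqref{delta-def} has expectation at most $k$ times that of the second. Given $X$, the number of $X'$ meeting it in $j \geq 2$ points is at most $\binom kj\binom{n-j}{k-j} \leq k^j (k/n)^{j-1}\binom{n-1}{k-1}$. Since $b^{k/2} \leq n^{1-\tau}$, we obtain
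\[ \E \Delta_\lambda(w) \leq (k+1)\lambda n \sum_{j=2}^k \Big(\frac{\lambda k^2 b^{j/2}}{n}\Big)^{j-1} \leq n^{1-\tau+o(1)}. \]
Thus $\Delta_\lambda(w) \leq n^{1-\tau/2}$ whp. Proposition \ref{cover} then colours all but $(\tau+o(1))n$ vertices with $(1+\tau+o(1))n/k$ colours.

We colour the rest greedily, following \cite{aks}. Let $A$ be the matrix with zero diagonal and other entries $1_{xy \in \Gamma} - p$. By $4$-wise independence $\E \operatorname{tr} A^4 \leq 2n^3$, and so whp the operator norm of $A$ is at most $n^{0.8}$. In that case every set $S$ with $|S| \geq n^{0.9}$ contains a vertex which is nonadjacent to at least
\[ (1-p)|S| - n^{0.8} - 1 \geq b^{-2}|S| \]
other vertices of $S$. Iterating, every set of at least $n^{0.95}$ vertices contains an independent set of size at least $\frac{1}{40}\log_b n$. We remove such sets for as long as we can, and give the remaining vertices a colour each. Altogether, whp,
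\[ \chi(\Gamma) \leq \Big(\frac{1+\tau}{2-2\tau} + 40\tau + o(1)\Big)\frac{n}{\log_b n}, \]
and $\tau$ was arbitrary.
\end{proof}

For Theorem \ref{general} we show that \emph{every} reasonably dense set of vertices contains a large independent set.

\begin{proposition}\label{hereditary}
Let $\eps,\eta \in (0,1)$. There are $C,c > 0$ and $n_0$, depending only on $\eps$ and $\eta$, with the following property. Let $n \geq n_0$, let $t$ be an integer with $1 \leq t \leq c\log_2 n$, and let $\Gamma$ be a $(Ct,n^{-\eta})$-uniform graph on $n$ vertices. Then every set $U$ of at least $2^{-t}n$ vertices contains an independent set of size at least $(1-\eps)\log_2 n$.
\end{proposition}

We also need a counting form of the greedy argument. Call a tuple $x = (x_1,\dots,x_m)$ \emph{independent} if $\sigma(x_i,x_j) = 1$ whenever $i \neq j$, and for a set $S$ of vertices put
\[ S(x) := \{ v \in S : \sigma(v,x_i) = 1 \text{ for all } i\}. \]
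Because $\sigma(v,v) = -1$, an independent tuple has distinct entries, none of which lies in $S(x)$. From now on $m$ is assumed to exceed a suitable absolute constant.

\begin{lemma}\label{greedy}
Suppose that $W$ is $(2,2^{-20m})$-uniform and $|W| \geq 2^{20m}$. Let $U \subset W$ have size at least $2^{-m}|W|$. Then there are at least $(|U|/4)^m 2^{-\binom m2}$ independent tuples $x \in U^m$ with $|U(x)| \geq 2^{-m-1}|U|$.
\end{lemma}

\begin{proof}
If $S \subset W$ and $|S| \geq 2^{-3m}|W|$ then, expanding the square,
\[ \E_{y \in W}\big(\E_{v \in S}\sigma(v,y)\big)^2 \leq |S|^{-1} + 2^{-20m} \leq 2^{-16m}. \]
The inner average therefore exceeds $\frac{1}{2m}$ in modulus for at most $4m^2 2^{-16m}|W| \leq \frac12|S|$ values of $y$. So at least half of all $y \in S$ satisfy $|S(y)| \geq \frac12(1-\frac{1}{2m})|S|$. Starting from $S = U$, choose such a vertex $m$ times in succession. After $j \leq m$ choices the current set has size at least $2^{-j-1}|U| \geq 2^{-3m}|W|$, and so there are at least $2^{-j-2}|U|$ options for the next vertex.
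\end{proof}

\begin{proof}[Deduction of Theorem \ref{general}]
We apply Proposition \ref{hereditary} with $\eps/3$ in place of $\eps$. Put $k := \lceil(1-\eps/3)\log_2 n\rceil$ and $h := \lceil n/\log_2^2 n\rceil$, so that $n/k \leq (1+\eps/2)\frac{n}{\log_2 n}$.

For (i), fix $t$ with $2^{-t} \leq \eps\eta/1600$, and remove independent sets of size $k$ until fewer than $2^{-t}n$ vertices remain. By Lemma \ref{greedy}, with $m = \lceil \frac{\eta}{400}\log_2 n\rceil$, we may then remove independent sets of size $m$ until fewer than $h$ remain. The number of colours needed is at most $n/k + 2^{-t}n/m + h \leq (1+\eps)\frac{n}{\log_2 n}$.

For (ii) we use an argument of Kahn (see \cite{alon}). Taking $t = \lceil 2\log_2\log_2 n\rceil$, we see that any $h$ vertices include an independent set of size $k$. Suppose that every vertex has a list of at least $n/k + h$ colours. While some colour appears on the lists of $h$ uncoloured vertices, give it to an independent set of $k$ of them and strike it from all lists. This happens at most $n/k$ times. Afterwards each uncoloured vertex has at least $h$ colours left, and each colour is available to fewer than $h$ such vertices. By Hall's theorem, these vertices can be given distinct colours from their lists.
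\end{proof}

\section{Nibbling with large edges}\label{sec-nibble}

Here we prove Proposition \ref{cover}. A single bite will destroy all but a proportion $e^{-\tau k}$ of the weight, and this may be polynomially small in $n$. The factor $\lambda^{|X \cap X'|}$ in \eqref{delta-def} is there to ensure that what survives is still evenly spread.

\begin{lemma}\label{bite}
Fix $\tau \in (0,1)$ and $\lambda \geq 1$. Let $w$ be a $\lambda e^\tau$-regular weighting on $V$, where $|V|/n$ is bounded away from zero. Then there is a set $V' \subset V$ of size $(e^{-\tau}+o(1))|V|$ such that
\begin{enumerate}
\item[(i)] $V'$ carries a $\lambda$-regular weighting whose support lies in that of $w$;
\item[(ii)] all but $o(n)$ elements of $V \setminus V'$ are covered by at most $(\tau+o(1))|V|/k$ sets from the support of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\delta = n^{-c}$, with $c > 0$ fixed, so that $\Delta_{\lambda e^\tau}(w) \leq \delta^2 n$ for large $n$. By Cauchy--Schwarz, $\sum_v |w(v)-1| \leq \delta n$.

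We first tidy up $w$. Call $X$ \emph{crowded} if the sets meeting it in at least two points have total weight greater than $\delta$. The crowded sets have total weight at most $\delta n$, and we give them weight zero. We divide every other weight $w_X$ by $\max(1,\max_{v \in X} w(v))$. The weight lost in this second operation is at most
\[ \sum_X w_X \sum_{v \in X : w(v) > 1}\Big(1 - \frac{1}{w(v)}\Big) = \sum_{v : w(v) > 1}(w(v)-1) \leq \delta n. \]
Denoting the new weighting by $w$ again, we have, for all distinct $u,v \in V$,
\begin{equation}\label{tidy}
w(v) \leq 1, \qquad \sum_{X \ni u,v} w_X \leq \delta, \qquad \sum_{y \in V}(1-w(y)) \leq 3k\delta n.
\end{equation}
No weight has increased, so it is still the case that
\begin{equation}\label{overlap}
\sum_{|X \cap X'| \geq 2} w_X w_{X'} (\lambda e^\tau)^{|X \cap X'|} \leq \delta^2 n.
\end{equation}

Give each singleton $\{v\}$ the weight $1-w(v)$. Now select $k$-sets and singletons independently, a set of weight $a$ being selected with probability $1-e^{-\tau a}$. Let $V'$ consist of the points lying in no selected set. By \eqref{tidy} and inclusion--exclusion, the sets meeting a given $S \subset V$ have total weight between $|S| - \binom{|S|}{2}\delta$ and $|S|$. Consequently
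\begin{equation}\label{survive}
\P(S \subset V') = e^{-\tau|S|}\big(1+O(k^2\delta)\big) \qquad \text{whenever } |S| \leq 2k.
\end{equation}
The cases $|S| = 1,2$ and Chebyshev's inequality show that $|V'| = (e^{-\tau}+o(1))|V|$ whp. The number of selected $k$-sets is a sum of independent indicators with mean at most $\tau|V|/k$, and the expected number of selected singletons is at most $3k\delta n$. Thus (ii) holds whp.

For (i), put $w'_X := e^{\tau(k-1)} w_X 1_{X \subset V'}$. By \eqref{survive},
\begin{align*}
\E w'_X &= e^{-\tau} w_X \big(1+O(k^2\delta)\big), \\
\E\, w'_X w'_{X'} &= e^{\tau(|X \cap X'|-2)} w_X w_{X'} \big(1+O(k^2\delta)\big).
\end{align*}
In view of \eqref{overlap}, the second sum in $\Delta_\lambda(w')$ has expectation $O(\delta^2 n)$. The first has expectation
\[ \sum_{v \in V}\big(\E w'(v)^2 - 2\E w'(v) + e^{-\tau}\big). \]
Pairs with $X \cap X' = \{v\}$ contribute at most $e^{-\tau}w(v)^2 + O(k^2\delta)$ to $\E w'(v)^2$. By \eqref{overlap}, the other pairs contribute $O(k\delta^2 n)$ after summation over $v$. Using \eqref{tidy}, we conclude that
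\[ \E\Delta_\lambda(w') \leq e^{-\tau}\sum_{v \in V}(1-w(v))^2 + O(k^2\delta n) = O(k^2\delta n). \]
Since $k = n^{o(1)}$, Markov's inequality gives $\Delta_\lambda(w') \leq \delta^{1/2}n$ whp. Some outcome therefore has all of the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cover}]
Let $s := \lceil \tau^{-1}\log(1/\tau)\rceil$. As $e^{\tau s} \leq e/\tau$, we may apply Lemma \ref{bite} $s$ times. At most $(e^{-\tau s}+o(1))n \leq (\tau+o(1))n$ points are left uncovered, and the number of sets used is at most
\[ (\tau+o(1))\frac nk\sum_{i \geq 0} e^{-\tau i} \leq (1+\tau+o(1))\frac nk. \qedhere \]
\end{proof}

The proof of Theorem \ref{kwise} is now complete.

\section{Keeping the neighbourhoods uniform}\label{sec-block}

We turn to Proposition \ref{hereditary}. The independent set will be built in boundedly many blocks of $m$ vertices, where $m$ is a small multiple of $\log n$. A naive estimate loses a factor of $2^m$ in the parameter $\theta$ on passing from $W$ to $W(x)$. The following proposition shows that a well-chosen block loses far less.

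\begin{proposition}\label{block}
Let $r,t,\ell$ be positive integers with $\ell$ even and $25\ell \leq m$, and put $B := 4\sum_{i \leq 75\ell}\binom mi$. Suppose that $W$ is $(76\ell,\theta)$-uniform, where
\[ 2^{-40m} \leq \theta \leq 2^{-20m}/B, \qquad |W| \geq 2^{251m}, \qquad \ell \geq t + \frac rm\log_2|W|. \]
Let $U \subset W$ have size at least $2^{-t}|W|$. Then there is an independent tuple $x \in U^m$ such that $W(x)$ is $(r,B\theta)$-uniform, $|W(x)| \geq 2^{-m-1}|W|$ and $|U(x)| \geq 2^{-t-2}|W(x)|$.
\end{proposition}

\begin{proof}[Deduction of Proposition \ref{hereditary}]
Set $\delta := \min(\eta/40,\eps/300)$, $m := \lfloor\delta\log_2 n\rfloor$ and $L := \lceil 2/\delta\rceil$, so that $\log_2 n \leq Lm$ for large $n$. The number of blocks will be $s := \lceil (1-\eps)(\log_2 n)/m\rceil \leq L$. For $0 \leq i \leq s$ define
\[ \ell_i := (100L)^{s-i}(t+2L), \qquad \theta_i := 2^{-40m+im/L}. \]
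Note that $\ell_0 \leq (100L)^L(cLm+2L)$. If $c$ is small enough and $n$ is large enough, we therefore have
\[ 25\ell_0 \leq m \qquad\text{and}\qquad 4\sum_{j \leq 75\ell_0}\binom mj \leq 2^{m/L}. \]
Take $C := 76(100L)^L(1+2L)$, so that $76\ell_0 \leq Ct$.

We claim that for $0 \leq i \leq s$ there is an independent tuple $y \in U^{im}$ such that, writing $V$ for the vertex set of $\Gamma$, the set $W_i := V(y)$ is $(76\ell_i,\theta_i)$-uniform and satisfies
\[ |W_i| \geq 2^{-i(m+1)}n, \qquad |U \cap W_i| \geq 2^{-t-2i}|W_i|. \]
This holds for $i = 0$ because $n^{-\eta} \leq 2^{-40m}$. Suppose that it holds for some $i < s$. Then $im < (1-\eps)\log_2 n$, so $|W_i| \geq 2^{-L}n^\eps \geq 2^{251m}$. Moreover $\ell_i$ is even, and $\ell_i = 100L\ell_{i+1} \geq (t+2i) + 76L\ell_{i+1}$. We may thus apply Proposition \ref{block} to $W_i$ and $U \cap W_i$, with $(r,t,\ell,\theta)$ equal to $(76\ell_{i+1},t+2i,\ell_i,\theta_i)$. Appending the resulting tuple to $y$ gives the claim for $i+1$. The case $i = s$ provides an independent subset of $U$ of size $sm \geq (1-\eps)\log_2 n$.
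\end{proof}

To prove Proposition \ref{block} we expand the indicator function of $W(x)$ into $2^m$ products. The short products are few, and uniformity controls them directly. The long products are numerous, but for nearly all $x$ their averages are much smaller than $\theta$. If $x$ were uniform on $W^m$, this would follow from a high moment calculation of the kind introduced by Davenport and Erd\H{o}s \cite{de}. Our difficulty is that only about $2^{-\binom m2}$ of all tuples are independent. For $J \subset [m]$ define
\[ \nu_J(x) := \prod_{i,j \in J,\ i < j}\big(1+\sigma(x_i,x_j)\big), \]
and write $\nu := \nu_{[m]}$. Thus $\nu(x) = 2^{\binom m2}$ if $x$ is independent, and $\nu(x) = 0$ otherwise. The estimate we need is the following, whose proof is deferred to the next section.

\begin{lemma}\label{moment}
Let $\ell$ be a positive even integer with $25\ell \leq m$. Suppose that $W$ is $(51\ell,2^{-20m})$-uniform and $|W| \geq 2^{251m}$. Then for every $f : W \to [-1,1]$ and every $I \subset [m]$ with $|I| > 75\ell$,
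\[ \E_{x \in W^m}\, \nu(x)\Big(\E_{v \in W} f(v)\prod_{i \in I}\sigma(v,x_i)\Big)^{\ell} \leq 4\cdot 2^{-50\ell m}. \]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{block}]
The hypotheses imply that $r,t \leq \ell \leq m$. For $x \in W^m$, $Y \subset W$ and $I \subset [m]$ put
\[ \beta(x;Y,I) := \E_{v \in W}\prod_{y \in Y}\sigma(v,y)\prod_{i \in I}\sigma(v,x_i). \]
Call $x$ \emph{bad} if $|\beta(x;Y,I)| > 2^{-41m}$ for some $Y$ with $0 \leq |Y| \leq r$ and some $I$ with $|I| > 75\ell$. There are at most $2|W|^r \leq 2\cdot 2^{(\ell-t)m}$ choices for $Y$, and at most $2^m$ for $I$. By Lemma \ref{moment} and Markov's inequality,
\[ \E_{x \in W^m}\,\nu(x)1_{x \text{ bad}} \leq 8\cdot 2^{(\ell-t+1)m}2^{-9\ell m} < 2^{-(t+2)m}. \]
On the other hand, the tuples supplied by Lemma \ref{greedy} contribute at least $(|U|/(4|W|))^m \geq 2^{-(t+2)m}$ to $\E_x\nu(x)$. One of them, say $x$, is therefore not bad.

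Let $Y \subset W(x)$ have size at most $r$. Expanding $\prod_i(1+\sigma(v,x_i))$ gives
\begin{equation}\label{expand}
\frac{2^m}{|W|}\sum_{v \in W(x)}\prod_{y \in Y}\sigma(v,y) = \sum_{I \subset [m]}\beta(x;Y,I).
\end{equation}
The $x_i$ are distinct and do not lie in $Y$. By the uniformity of $W$, each term with $|I| \leq 75\ell$ has modulus at most $\theta$, except that $\beta(x;\emptyset,\emptyset) = 1$. Since $x$ is not bad, the other terms contribute at most $2^{-40m} \leq \theta$ in total. Hence \eqref{expand} differs from $1_{Y = \emptyset}$ by at most $\frac14B\theta + \theta \leq \frac12B\theta$.

Taking $Y = \emptyset$, we find that $2^{-m-1}|W| \leq |W(x)| \leq 2^{-m+1}|W|$. Taking $Y \neq \emptyset$, we then find that $W(x)$ is $(r,B\theta)$-uniform. Finally, $|U(x)| \geq 2^{-m-1}|U| \geq 2^{-t-2}|W(x)|$.
\end{proof}

\section{Expanding along a matching}\label{sec-moment}

It remains to prove Lemma \ref{moment}. Throughout this section $W$, $\ell$ and $m$ are as in that lemma, $\theta := 2^{-20m}$, and all variables are averaged over $W$. For a graph $F$ on a subset of $[m]$ write $\sigma_F(x) := \prod_{ij \in F}\sigma(x_i,x_j)$.

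Since $\sigma^2 = 1$, uniformity tells us that
\begin{equation}\label{list}
\Big|\E_v\prod_{i=1}^h\sigma(v,y_i)\Big| \leq \theta
\end{equation}
for any list $y_1,\dots,y_h \in W$, with $h \leq 51\ell$, in which some element occurs exactly once. Lists without such an element are handled by the next lemma.

\begin{lemma}\label{lonely}
Let $z_1,\dots,z_h$ be independent uniform elements of $W$, and let $S \subset W$ be a fixed set with $h+|S| \leq |W|$. Call $z_j$ \emph{lonely} if it lies outside $S$ and differs from every other $z_i$. The probability that at least $g$ of the $z_j$ are not lonely is at most $2^h\big((h+|S|)/|W|\big)^{g/2}$.
\end{lemma}

\begin{proof}
On this event there are at least $g/2$ indices $j$ with $z_j \in S \cup \{z_1,\dots,z_{j-1}\}$. Take a union bound over the set of such indices, and reveal the $z_j$ in order.
\end{proof}

Next we show that a matching in $F$ produces cancellation which is exponential in the size of the matching, whatever other edges are present.

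\begin{lemma}\label{matching}
Let $1 \leq M \leq 25\ell$, let $F$ be a graph on $2M$ vertices with a perfect matching, and let $g_i : W \to [-1,1]$ be a function for each vertex $i$. Then
\[ \Big|\E_x\,\sigma_F(x)\prod_i g_i(x_i)\Big| \leq 2\cdot 2^{-5Mm}. \]
\end{lemma}

\begin{proof}
Name the variables $y_1,\dots,y_M,z_1,\dots,z_M$, with $y_j$ matched to $z_j$. The average has the form
\[ \E_{y,z}\,\phi(y)\phi'(z)\prod_{j=1}^M\prod_{i \in N_j}\sigma(z_j,y_i), \]
where $|\phi|,|\phi'| \leq 1$ and $j \in N_j \subset [M]$. By Cauchy--Schwarz in $z$, its square is at most
\[ \E_{y,y' \in W^M}\prod_{j=1}^M\Big|\E_v\prod_{i \in N_j}\sigma(v,y_i)\sigma(v,y'_i)\Big|. \]
By \eqref{list}, the $j$th factor is at most $\theta$ if $y_j$ occurs just once among the $2M$ entries of $(y,y')$. Either this is so for at least $M/2$ values of $j$, or at least $M/2$ entries fail to be lonely (with $S = \emptyset$). By Lemma \ref{lonely}, the last display is at most
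\[ \theta^{M/2} + 4^M(2M/|W|)^{M/4} \leq 2\theta^{M/2}, \]
since $|W| \geq 512M\theta^{-2}$. Now take square roots.
\end{proof}

Expanding $\nu$ completely would produce $2^{\binom m2}$ terms, which is too many. We therefore stop as soon as a matching of size $M$ has appeared.

\begin{lemma}\label{expansion}
Let $M \geq 1$ and $J \subset [m]$. Then $\nu_J$ is a sum of at most $2^{3Mm}$ terms, indexed by distinct graphs $F$ on $J$. For each term there is a set $D \subset J$ meeting every edge of $F$, and one of the following holds:
\begin{enumerate}
\item[(a)] $|D| \leq 2M-2$, and the term is $\sigma_F$;
\item[(b)] $|D| = 2M$, the graph $F$ has a perfect matching on $D$, and the term is $\sigma_F\nu_{J'}$ for some $J' \subset J \setminus D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\nu_J = \sum_H\sigma_H$, where $H$ ranges over all graphs on $J$. Run through the edges of $H$ in lexicographic order, keeping each edge that is disjoint from those already kept, and stop if $M$ edges have been kept. Let $D$ be the set of endpoints of the kept edges. If fewer than $M$ are kept then $D$ meets every edge of $H$, and $\sigma_H$ is a term of type (a).

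Otherwise let $e$ be the last edge kept, let $F$ consist of the edges of $H$ meeting $D$, and put $J' := \{j \in J \setminus D : j > \min e\}$. An edge of $H$ disjoint from $D$ must come after $e$, or it would have been kept, and so it lies inside $J'$. Conversely all pairs inside $J'$ come after $e$, so for any graph $H'$ on $J'$ the procedure applied to $F \cup H'$ keeps the same $M$ edges. Thus $F$ determines $D$ and $J'$, and the graphs giving rise to $F$ are exactly these $F \cup H'$. Their total contribution is $\sigma_F\nu_{J'}$.

Finally, there are at most $2^m$ choices for $D$, and at most $2^{2Mm}$ choices for $F$ once $D$ is given.
\end{proof}

Consider a term of type (b) with $M \leq 25\ell$, and let $g_i : W \to [-1,1]$ be arbitrary. Fix the variables outside $D$. Then $\nu_{J'}$ becomes a nonnegative constant, and each edge of $F$ leaving $D$ can be absorbed into one of the $g_i$. Lemma \ref{matching} therefore gives
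\begin{equation}\label{typeb}
\Big|\E_x\,\sigma_F(x)\nu_{J'}(x)\prod_{i=1}^m g_i(x_i)\Big| \leq 2\cdot 2^{-5Mm}\,\E_x\nu_{J'}(x).
\end{equation}
As a first consequence,
\begin{equation}\label{mass}
\E_x\nu_J(x) \leq 2 \qquad\text{for all } J \subset [m].
\end{equation}
Indeed, when $M = 1$ the only term of type (a) is the constant $1$. By \eqref{typeb} and induction on $|J|$, we get $\E_x\nu_J(x) \leq 1 + 2^{3m}\cdot 4\cdot 2^{-5m} \leq 2$.

\begin{proof}[Proof of Lemma \ref{moment}]
Put $M := 25\ell$ and decompose $\nu$ using Lemma \ref{expansion}. On expanding the $\ell$th power, we see that the contribution of a term $T$ is at most
\begin{equation}\label{term}
\E_{z \in W^\ell}\Big|\E_x\,T(x)\prod_{i \in I}\prod_{j=1}^{\ell}\sigma(x_i,z_j)\Big|.
\end{equation}
There are at most $2^{3Mm}$ terms, and $2Mm = 50\ell m$. It is therefore enough to bound \eqref{term} by $4\cdot 2^{-5Mm}$. For terms of type (b) this is immediate from \eqref{typeb} and \eqref{mass}.

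Suppose that $T = \sigma_F$ is of type (a). Fix $z$ and the variables $x_i$ with $i \in D$, and let $S := \{x_i : i \in D\}$. Every edge of $F$ meets $D$, so the average over the remaining variables factorises, and each factor has modulus at most $1$. For $i \in I \setminus D$ the factor is an average as in \eqref{list}. Its list consists of $z_1,\dots,z_\ell$ and at most $2M$ elements of $S$, and so has length at most $51\ell$. There are at least $|I| - 2M \geq M$ such factors. If some $z_j$ is lonely then each of them has modulus at most $\theta$. By Lemma \ref{lonely}, it follows that \eqref{term} is at most
\[ \theta^M + 2^\ell\big(51\ell/|W|\big)^{\ell/2} \leq 2^{-20Mm} + 2^{-125\ell m} \leq 2\cdot 2^{-5Mm}, \]
where we used $204\ell \leq 2^m$ and $|W| \geq 2^{251m}$.
\end{proof}

With this, Theorems \ref{paley} and \ref{general} are proved.

\section{Further questions}

The proof of Theorem \ref{kwise} does not find large independent sets in every large set of vertices, and so it does not extend to list colouring.

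\begin{question}
Is there a constant $C$ such that every $(\log n)^C$-wise independent random graph of density $\frac12$ has choice number $(1+o(1))\frac{n}{2\log_2 n}$ whp?
\end{question}

A factor of two separates Theorem \ref{paley} from the value for a random graph. Our method cannot remove it, since the sets $W(x)$ are exhausted after $\log_2 q$ steps.

\begin{question}
Is $\chi(P_q) \leq (1+o(1))\frac{q}{2\log_2 q}$?
\end{question}

\appendix

\section{On hiding a colouring}\label{app}

In this appendix we prove Proposition \ref{sharp}. We combine the linear programming duality for bounded independence (see Bazzi \cite{bazzi}) with a low-degree calculation for a planted colouring, of the kind found in \cite{bbkmw}.

Encode a graph on $[n]$ by signs $\xi_{uv}$, where $\xi_{uv} = 1$ means that $uv$ is not an edge, and for a set $F$ of pairs write $\xi_F := \prod_{uv \in F}\xi_{uv}$. A distribution is $K$-wise independent of density $\frac12$ exactly when $\xi_F$ has mean zero for $1 \leq |F| \leq K$. Let $Q := \lceil 2n^{9/10}\rceil$, and let $\mathcal A$ be the set of $Q$-colourable graphs. By duality, the greatest probability that such a distribution can give to $\mathcal A$ equals the least value of $f_\emptyset$ over all polynomials
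\[ f = \sum_{|F| \leq K} f_F\,\xi_F \qquad\text{with } f \geq 1_{\mathcal A} \text{ everywhere}. \]
Fix such an $f$. We must show that $f_\emptyset \geq 1-o(1)$.

We use two standard consequences of hypercontractivity \cite[Chapter 9]{odonnell}, in which norms are taken with respect to the uniform measure. The first is that $\sum_F\rho^{|F|}f_F^2 \leq \|f\|_{1+\rho}^2$ for $0 < \rho \leq 1$. The second is that $\|f\|_2 \leq e^K\|f\|_1$ for polynomials of degree at most $K$. By H\"older's inequality the latter gives $\|f\|_{1+\rho} \leq e^{2\rho K}\|f\|_1$, and $\|f\|_1 = f_\emptyset$ since $f \geq 0$. Choosing $\rho = d/K$, we obtain
\begin{equation}\label{level}
\sum_{|F| = d}f_F^2 \leq (e^4K/d)^d f_\emptyset^2 \qquad (1 \leq d \leq K).
\end{equation}

Now give the vertices independent uniform colours $c_v \in [Q]$. Conditionally on these, choose the $\xi_{uv}$ independently with means $\kappa(c_u,c_v)$, where $\kappa(c,c') := 1$ if $c = c'$ and $\kappa(c,c') := -1/(Q-1)$ otherwise. The resulting graph always lies in $\mathcal A$. Writing $a_F$ for the mean of $\xi_F$ in this model, we therefore have
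\begin{equation}\label{planted}
1 \leq f_\emptyset + \sum_{1 \leq |F| \leq K}f_F a_F.
\end{equation}

For each $c$ we have $\E_{c'}\kappa(c,c') = 0$ and $\E_{c'}|\kappa(c,c')| = 2/Q$. Suppose that the edges of $F$ span $h$ vertices. If some component of $F$ is a single edge then $a_F = 0$. If not, $F$ has a spanning forest with at least $2h/3$ edges. Bounding $|\kappa|$ by $1$ on the other edges gives $|a_F| \leq (2/Q)^{2h/3} \leq n^{-3h/5}$. At most $n^h(eh^2/d)^d$ sets of $d$ pairs span $h$ vertices, and so by Cauchy--Schwarz and \eqref{level},
\[ \Big(\sum_{|F| = d}f_Fa_F\Big)^2 \leq f_\emptyset^2\sum_{h \geq 3}n^{-h/5}\Big(\frac{e^{5/2}h\sqrt K}{d}\Big)^{2d}. \]
Since $(y/d)^d \leq e^{y/e}$ for all $y > 0$, the last factor is at most $e^{9h\sqrt K} \leq n^{h/10}$. The right-hand side is thus $O(n^{-3/10})f_\emptyset^2$. Summing over $d \leq K$ in \eqref{planted} gives $1 \leq (1+O(Kn^{-3/20}))f_\emptyset$, and Proposition \ref{sharp} follows.

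\end{document}
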